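\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bfseries\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\mix}{\mathrm{mix}}
\renewcommand{\div}{\operatorname{div}}
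\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bfseries\boldmath Locking-free error estimates for nearly incompressible elasticity with the isogeometric $\bar B$ method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isogeometric $\bar B$ method of Elguedj, Bazilevs, Calo and Hughes for nearly incompressible linear elasticity in dimension $d=2,3$. The displacement is a NURBS of degree $p$, and the volumetric strain is projected onto the splines on the same mesh whose degree and smoothness are one lower. We show that the $\inf$--$\sup$ constant of this pair is of exact order $h^{d-1}$, and that the displacement nevertheless converges with the optimal order $h^p$, uniformly in the bulk modulus. The result holds for every degree, every choice of knot multiplicities and quasi-uniform knots on curved multi-patch domains. It requires a condition on the traction boundary, which in two dimensions only asks for one traction edge. A counterexample shows that on a single patch this condition cannot be dropped.
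\end{abstract}

\section*{Introduction}

Displacement methods for nearly incompressible solids suffer from volumetric locking: their accuracy deteriorates as the bulk modulus grows. A classical remedy is the $\bar B$ method \cite{npr74,hughes80}, in which the volumetric strain is replaced by its projection onto a smaller space. It was brought to isogeometric analysis \cite{hughes05} by Elguedj, Bazilevs, Calo and Hughes \cite{elguedj08}. They combine NURBS displacements of degree $p$ and class $C^k$ with a projection onto splines of degree $p-1$ and class $C^{k-1}$ on the same mesh. This method is very effective in computations, and it is a standard point of comparison for later treatments of locking \cite{antolin17,miao18,casquero23,madadi26}.

The usual theory of mixed methods \cite{bbf13} does not explain this success, because the underlying pair of spaces is not uniformly $\inf$--$\sup$ stable. The available error estimates concern other methods. They lower the smoothness of the displacement or use different spaces for its components \cite{bazilevs06,buffa11,bressan13}, place the pressure on a coarser mesh \cite{bressan13,antolin17}, or add stabilisation terms \cite{madadi26}. The closest results for an unstable pair concern low order $C^0$ finite elements, above all the $Q_1$--$P_0$ element. They are due to Johnson and Pitk\"aranta \cite{jp82} for rectangular grids, to Pitk\"aranta \cite{pitkaranta82} in three dimensions, and to Pitk\"aranta and Stenberg \cite{ps85} for quadrilateral meshes with a macroelement structure. To our knowledge, no error estimate uniform in the bulk modulus has been proved for the method of \cite{elguedj08} with smooth splines.

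In this paper we prove such an estimate for the unmodified method. On conforming multi-patch domains with a suitable traction boundary, we obtain a C\'ea lemma in which the best approximation of the displacement is measured in a norm with mixed first derivatives. It gives the order $h^p$ for patchwise smooth solutions. On a single patch whose parametrisation is one order smoother than the splines across each knot, for example a rational B\'ezier patch, we obtain the order $h^s$ for a displacement in $H^{1+s}$ and a pressure in $H^s$, for every $0\le s\le p$. We also show that the method can fail to converge when two pairs of opposite faces of a patch are clamped.

As in \cite{jp82}, we prove an $\inf$--$\sup$ condition in a weak, mesh-dependent norm, and we then show that the consistency error is small in the dual norm. For smooth splines on non-uniform knots and curved patches, the unstable pressure modes are not explicit. We control them by a univariate inequality of Hardy type for the pairing of degrees $p$ and $p-1$. This pairing was observed to be unstable in \cite{brivadis15}, in contrast with the pairing of degrees $p$ and $p-2$. Our inequality shows that it loses only one power of $h$, with a constant that an exponential weight makes as small as we like. This allows us to absorb the terms produced by the geometry, and to carry the control of the pressure from the traction boundary to all the patches.

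Section \ref{sec:prelim} describes the problem and the assumptions. Section \ref{sec:stab} introduces the discrete spaces and proves the weak $\inf$--$\sup$ condition. The error estimates are derived in Section \ref{sec:error}, and the counterexample is given in Section \ref{sec:clamped}.

\begin{remark*}
We write $x\lesssim y$ for $x\le Cy$, and $x\sim y$ for $x\lesssim y\lesssim x$. Unless we say otherwise, $C$ depends only on $d$, $p$, the number of patches, the continuity and coercivity constants of $a(\cdot,\cdot)$, and the numbers $M_0$, $\theta$ introduced below. It never depends on the bulk modulus. We always assume $h\le h_0$, where $h_0>0$ depends on the same quantities as $C$.
\end{remark*}

\section{Preliminaries and assumptions}\label{sec:prelim}

\subsection{Nearly incompressible elasticity}

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded connected Lipschitz domain. It is divided into non-overlapping patches $\Omega_\ell=F_\ell(\hO)$, $\ell=1,\dots,N$, where $\hO=(0,1)^d$. The sides of a patch are called faces, also when $d=2$. A face contained in $\partial\Omega$ is either \emph{free}, that is, subject to a given traction, or \emph{constrained}. On a constrained face the displacement takes its values in a fixed linear subspace of $\R^d$. This covers symmetry conditions and \emph{clamped} faces, for which the subspace is $\{0\}$. We denote by $\Gamma_D$ the union of the closed constrained faces, and by $V\subset H^1(\Omega)^d$ the space of fields which satisfy the constraints.

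We scale the shear modulus to one and put $t=1/\kappa\in[0,1]$, where $\kappa$ is the bulk modulus. With $\varepsilon(v)$ the symmetric gradient, we set:
$$a(u,v)=2\int_\Omega\Big(\varepsilon(u):\varepsilon(v)-\frac13\div u\,\div v\Big),\qquad b(v,q)=\int_\Omega q\,\div v .$$
We assume that $a$ is coercive on $V$. When a face is clamped, this follows from Korn's inequality, in its trace-free form \cite{dain06} if $d=3$. The error estimates use only the continuity and the coercivity of $a$. Given a load $\caL\in V'$, the displacement $u\in V$ and the pressure $\pi\in L^2(\Omega)$, taken positive in tension, satisfy:
\begin{equation}\label{eq:cont}
\left\{\begin{array}{ll}
a(u,v)+b(v,\pi)=\caL(v),&\quad\forall v\in V,\\[1mm]
b(u,q)-t\int_\Omega\pi q=0,&\quad\forall q\in L^2(\Omega).
\end{array}\right.
\end{equation}
The norm of $H^s(D)$ is denoted by $\norm{\cdot}_{s,D}$. The symbols $(\cdot,\cdot)$ and $\norm{\cdot}$ refer to $L^2(0,1)$ or $L^2(\hO)$.

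\subsection{Multi-patch NURBS discretisation}

Let $p\ge1$, and let $0=\zeta_0<\dots<\zeta_E=1$ be breakpoints with $\theta h\le\zeta_e-\zeta_{e-1}\le h$, where $\theta>0$ is fixed. Each interior breakpoint has a multiplicity $1\le m_e\le p$. Let $S$ be the space of piecewise polynomials of degree $p$ which are $C^{p-m_e}$ at $\zeta_e$, and let
$$S_0=S\cap H^1_0(0,1),\qquad S'=\{v':\ v\in S\}.$$
Thus $S'$ consists of the splines of degree $p-1$ and class $C^{p-m_e-1}$ at $\zeta_e$. It is spanned by the constants and the derivatives of the elements of $S_0$. We denote by $P$ and $\Pi$ the $L^2$-projections onto $S_0$ and $S'$.

We recall some standard facts \cite{schumaker07,acta14}. Let $B_0,\dots,B_n$ be the B-splines of $S$, and let $\xi_k$ be the left end of the support of $B_k$. Then $B_1,\dots,B_{n-1}$ span $S_0$, while $B_0$ and $B_n$ are supported in the first and the last element, with $B_0(0)=B_n(1)=1$. We have $\norm{\sum c_kB_k}^2\sim h\sum c_k^2$. Hence the $L^2$-projection of $f$ onto the span of a set of B-splines has squared norm $\sim h^{-1}\sum(f,B_k)^2$, the sum running over that set. There are dual functions $\psi_k$ with
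$$(\psi_k,B_l)=\delta_{kl},\qquad\operatorname{supp}\psi_k\subset\operatorname{supp}B_k,\qquad|\psi_k|\lesssim h^{-1}.$$
The B-splines of $S'$ also have such dual functions, and $\norm{f-\Pi f}\lesssim h\norm{f'}$.

For $f\in H^1(0,1)$, we define $\caI f\in S$ by $(\caI f)'=\Pi f'$ and $\caI f(0)=f(0)$. The operator $\caI$ is bounded in $H^1$ and interpolates at both ends. By duality, it satisfies:
\begin{equation}\label{eq:I}
\norm{f-\caI f}\lesssim h\norm{(f-\caI f)'}\lesssim h^{p+1}\norm{f^{(p+1)}} .
\end{equation}
The second inequality holds if $f$ is piecewise $H^{p+1}$ and $C^{p-m_e}$ at each $\zeta_e$. Here and below, derivatives of piecewise smooth functions are taken element by element.

On each patch we choose such spaces in each direction, with the same $p$, $h$ and $\theta$. We denote by $\bS$, $\bS_0$, $\bS'$ the tensor products, by $B_k$ the B-spline with multi-index $k$, and by $\bP$ the $L^2$-projection onto $\bS_0$. Each patch also carries a NURBS weight function $W_\ell$. We omit the index $\ell$ when possible.

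\medskip\noindent\textbf{Assumption 1.} The map $F$ is a $C^1$ diffeomorphism of the closed cube onto the closed patch, and $W$ is positive and $C^1$. Both are smooth on each closed element, and of class $C^{p-m}$ across each knot plane of multiplicity $m$. Their derivatives up to the order $d(p+2)$, the function $1/W$ and the Lipschitz constant of $F^{-1}$ are bounded by $M_0$.

\medskip\noindent\textbf{Assumption 2.} Two closed patches are disjoint, or they meet in a common vertex, edge or face. There the parametrisations, the knots and the weight functions agree, up to a symmetry of the cube.

\medskip\noindent\textbf{Assumption 3.} The patches are numbered, and their coordinates are chosen, in such a way that
$$\Sigma_\ell=F_\ell\big((0,1)\times[0,1)^{d-1}\big)$$
meets neither $\Gamma_D$ nor any $\overline\Omega_{\ell'}$ with $\ell'>\ell$.

\begin{remark}
For $d=2$, Assumption 3 can be met as soon as one face is free: we start from that face and add the patches one by one across common faces. For $d=3$ and $N=1$, it says that at most one pair of opposite faces consists of two constrained faces. This covers a block clamped on one side or bonded between two plates. A NURBS patch which is only $C^0$ across some knot planes is cut along them, and the pieces are numbered lexicographically. This preserves Assumption 3 and does not change the spaces defined below.
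\end{remark}

For a vector field $v$ and a scalar $q$, we put $\hat v=W\,(v\circ F)$ and $\hat q=q\circ F$ on each patch. Let $J=|\det DF|$, and let $a_1,\dots,a_d$ be the columns of $JW^{-1}DF^{-T}$. The Piola identity gives:
\begin{equation}\label{eq:D}
J\,(\div v)\circ F=\caD\hat v:=\sum_{i=1}^d\partial_i(a_i\cdot\hat v)=\sum_{i=0}^da_i\cdot\partial_i\hat v,
\end{equation}
where $\partial_0$ is the identity and $a_0=-W^{-1}\sum_{i\ge1}a_i\,\partial_iW$. In particular, $b(v,q)=\sum_\ell(\caD\hat v,\hat q)$. The matrix $(a_1,\dots,a_d)$ has a bounded inverse. The functions $a_0,\dots,a_d$ are continuous and piecewise smooth on a tensor-product grid, so their distributional derivatives $\partial^\alpha a_i$ are bounded for all $\alpha\in\{0,1\}^d$. Finally, we set:
$$\norm{\hat v}_{\mix}=\sum_{\alpha\in\{0,1\}^d}\norm{\partial^\alpha\hat v},\qquad\norm{v}_{\mix,\Omega}=\sum_\ell\norm{\hat v}_{\mix}.$$

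\section{Discrete spaces and their stability}\label{sec:stab}

The spaces of the $\bar B$ method are:
$$V^h=\{v\in V:\ \hat v\in\bS^d\text{ on each patch}\},\qquad Q^h=\{q\in L^2(\Omega):\ \hat q\in\bS'\text{ on each patch}\}.$$
The discrete problem is to find $(u^h,\pi^h)\in V^h\times Q^h$ such that:
\begin{equation}\label{eq:disc}
\left\{\begin{array}{ll}
a(u^h,v)+b(v,\pi^h)=\caL(v),&\quad\forall v\in V^h,\\[1mm]
b(u^h,q)-t\int_\Omega\pi^hq=0,&\quad\forall q\in Q^h.
\end{array}\right.
\end{equation}
For $t>0$, $\pi^h$ is $\kappa$ times the $L^2(\Omega)$-projection of $\div u^h$ onto $Q^h$, and its elimination gives the usual form of the method. The purpose of this section is to bound from below the quantity
$$|q|_h=\sup_{v\in V^h}\frac{b(v,q)}{\norm{v}_{1,\Omega}} .$$

We begin with a tensor-product form of superapproximation \cite{ns74}. First order estimates of this kind serve in \cite{brivadis15,abf19} to treat variable coefficients in the pairing of degrees $p$ and $p-2$.

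\begin{lemma}\label{lem:super}
Let $T\subset\{1,\dots,d\}$. For $j\in T$, let $\caU_j$ be spanned by some of the B-splines of $S$, or of $S'$, and let $N_j$ be the $L^2$-projection onto $\caU_j^\perp$, acting in the variable $x_j$. If $f\in L^2(\hO)$ belongs to $\caU_j$ in the variable $x_j$ for each $j\in T$, then
$$\Big\|\prod_{j\in T}N_j\,(gf)\Big\|\lesssim h^{|T|}\,\Big\|\Big(\prod_{j\in T}\partial_j\Big)g\Big\|_{L^\infty}\norm{f}$$
for every continuous $g$ for which the right-hand side is finite.
\end{lemma}

\pf The dual functions define a projection $I_j$ onto $\caU_j$. Its kernel $K_j(x_j,y_j)$ is $O(h^{-1})$ and vanishes for $|x_j-y_j|>(p+1)h$. We have $N_j=N_j(I-I_j)$. Since $I_jf=f$, we also have:
$$\prod_{j\in T}(I-I_j)(gf)(x)=\int\prod_{j\in T}K_j(x_j,y_j)\Big[\sum_{U\subset T}(-1)^{|U|}g(y_U,x_{U^c})\Big]f(y_T,x_{T^c})\,dy_T .$$
Up to its sign, the bracket is the integral of $(\prod_{j\in T}\partial_j)g$ over a box with sides $O(h)$. Young's convolution inequality ends the proof. \cqfd

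\subsection{Univariate inequalities}

We choose \emph{end weights} $\omega_0,\omega_n\in[0,1]$, and put $\omega_k=1$ for $0<k<n$. We also put $w(x)=e^{-\tau x}$, where $0\le\tau\le1/h$. For $r\in S'$, we define:
$$\norm{r}_{\sL}=\norm{wr},\quad\ \norm{r}_{\sM}^2=h^{-1}\sum_{k=0}^n\omega_kw(\xi_k)^2(r,B_k)^2,\quad\ \norm{r}_{\sD}^2=h\sum_{k=0}^n\omega_kw(\xi_k)^2(r,B_k')^2 .$$
We have $\norm{r}_{\sM}+\norm{r}_{\sD}\lesssim\norm{r}_{\sL}$. Unless $\tau$ is mentioned, we take $\tau=0$, and then $\norm{Pr}\lesssim\norm{r}_{\sM}$.

The next lemma rests on the stable pairing of \cite{brivadis15}: the derivative of $r$, which has degree $p-2$, is controlled by testing with $S_0$.

\begin{lemma}\label{lem:D}
If $0<\sigma<1$ and $h\le\sigma^2$, then every $r\in S'$ satisfies:
\begin{equation}\label{eq:Dsigma}
\norm{r-Pr}+h\norm{(Pr)'}\lesssim\sigma\norm{r}+\sigma^{-1}\norm{r}_{\sD}.
\end{equation}
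In particular, for $h\le h_0$:
\begin{equation}\label{eq:LD}
\norm{r}\lesssim\norm{Pr}+\norm{r}_{\sD}.
\end{equation}
\end{lemma}

\pf Define $g\in S_0$ by $(g,v)=-(r,v')$ for all $v\in S_0$, so that $h\norm{g}\lesssim\norm{r}_{\sD}$. Let $\rho$ be the primitive of $g$ with the same mean as $r$. Then $\rho-r$ is orthogonal to $S'$. Hence $r=\Pi\rho$, and $\norm{\rho-r}+h\norm{\rho'}\lesssim\norm{r}_{\sD}$. The spline $\rho_0=\caI\rho-\rho(0)B_0-\rho(1)B_n$ belongs to $S_0$, and
$$\norm{r-\rho_0}+h\norm{\rho_0'}\lesssim\norm{r}_{\sD}+h^{1/2}\norm{\rho}_{L^\infty}.$$
By an inverse inequality, the same bound holds with $Pr$ in place of $\rho_0$. Moreover,
$$h\norm{\rho}_{L^\infty}^2\le h\norm{\rho}^2+2h\norm{\rho}\norm{\rho'}\lesssim\sigma^2\norm{r}^2+\sigma^{-2}\norm{r}_{\sD}^2 .$$
This proves \eqref{eq:Dsigma}, and a small fixed $\sigma$ gives \eqref{eq:LD}. \cqfd

We now turn to the unstable pairing of degrees $p$ and $p-1$. The proof uses a spline of degree $2p$ which vanishes at the knots, and an alternating sum of products of its derivatives. These tools come from Shadrin's proof of de Boor's conjecture \cite{shadrin01} and from its simplification by von Golitschek \cite{golitschek14}. We need them with a right-hand side and with a weight.

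\begin{lemma}\label{lem:hardy}
Every $r\in S'$ satisfies:
\begin{equation}\label{eq:trace}
|(r,B_0)|+|(r,B_n)|\lesssim\norm{Pr}+h\norm{r}.
\end{equation}
If $\tau\ge1$, $\omega_0\ge h$ and $h\le h_0(\tau)$, then, with a constant independent of $\tau$:
\begin{equation}\label{eq:hardy}
h\norm{r}_{\sL}\lesssim\tau^{-1/2}\norm{r}_{\sM}.
\end{equation}
\end{lemma}

\pf We take $\tau\ge0$ and assume that $h\tau e^\tau$ is sufficiently small. We put:
$$\mu^2=h^{-1}\sum_{k=1}^{n-1}w(\xi_k)^2(r,B_k)^2,\qquad g=\sum_{k=1}^{n-1}(r,B_k)\psi_k .$$
Then $\norm{wg}\lesssim\mu$, and $r-g$ is orthogonal to $S_0$.

\step{Step 1: splitting of a primitive of $r$.}
Let $R\in S$ and $G$ be primitives of $r$ and $g$ with the same mean. Then $R-G$ is orthogonal to $S'$. We set:
$$A=\Pi R=\Pi G,\qquad Z=R-A .$$
By Lemma \ref{lem:super}, the commutator $w\Pi-\Pi w=(I-\Pi)w\Pi-\Pi w(I-\Pi)$ has norm $O(\tau h)$ in $L^2$. Therefore $\norm{w\Pi f}\le(1+Ch\tau e^\tau)\norm{wf}$ for all $f$. We apply this to the difference between $G$ and its local quasi-interpolant in $S'$, and obtain $\norm{w(G-A)}\lesssim h\mu$.

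For $0<e<E$, let $D_e=(\zeta_{e-1},\zeta_{e+1})$ and $\gamma_e=h^{-1}\norm{G-A}_{0,D_e}+\norm{g}_{0,D_e}$. In $L^2(D_e)$, the function $A$ differs from a constant by $O(h\gamma_e)$. Denoting jumps by brackets and using inverse inequalities, we get:
\begin{equation}\label{eq:A}
\sum_ew(\zeta_e)^2\gamma_e^2\lesssim\mu^2,\qquad\norm{wA'}\lesssim\mu,\qquad\big|[A^{(j)}](\zeta_e)\big|\lesssim h^{1/2-j}\gamma_e .
\end{equation}
Since $B_0'\in S'$, an integration by parts gives $(r-g,B_0)=-(R-G)(0)=-Z(0)+(G-A)(0)$. Both $(g,B_0)$ and $(G-A)(0)$ are $O(h^{1/2}\gamma_1)$. Hence:
\begin{equation}\label{eq:Z0}
|Z(0)+(r,B_0)|\lesssim h^{1/2}\mu .
\end{equation}

\step{Step 2: a piecewise constant quantity.}
We define:
$$Y(x)=\frac1{(p-1)!}\int_0^x(x-y)^{p-1}Z(y)\,dy,\qquad H=\sum_{j=0}^{2p}(-1)^{p+j}\,Y^{(j)}Y^{(2p-j)} .$$
The function $Y$ is piecewise polynomial of degree $2p$, and $Y^{(p)}=Z$. The space $S'$ contains the polynomials of degree $p-1$ and the truncated powers $(\zeta_e-y)_+^{p-1-j}$ with $j<m_e$. As $Z$ is orthogonal to $S'$, we have:
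\begin{equation}\label{eq:zeros}
Y^{(j)}(0)=Y^{(j)}(1)=0\quad(j<p),\qquad Y^{(j)}(\zeta_e)=0\quad(j<m_e).
\end{equation}
Moreover, $Y^{(j)}$ is continuous at $\zeta_e$ for $j<2p-m_e$, and $[Y^{(2p-m_e)}]=-[A^{(p-m_e)}]$ there.

Let $K$ be an element, and let $\tilde K\supset K$ be a union of $p$ consecutive elements. By Rolle's theorem, each of $Y,\dots,Y^{(p-1)}$ has a zero in $\tilde K$. Poincar\'e's inequality for $j<p$ and inverse inequalities for $j>p$ give:
\begin{equation}\label{eq:Yj}
\norm{Y^{(j)}}_{0,K}\lesssim h^{p-j}\norm{Z}_{0,\tilde K},\qquad0\le j\le2p .
\end{equation}
On each element the derivative of $H$ telescopes to $\pm2YY^{(2p+1)}=0$. So $H$ is piecewise constant, and $H(0)=Z(0)^2$ by \eqref{eq:zeros}. At $\zeta_e$, only the terms $j=m_e$ and $j=2p-m_e$ can jump. Thus $[H]=\pm2Y^{(m_e)}[A^{(p-m_e)}]$ if $m_e<p$, and $[H]=[Z^2]$ with $[Z]=-[A]$ if $m_e=p$. In both cases, by \eqref{eq:A} and \eqref{eq:Yj}, the jump is at most $C\gamma_e$ times the $L^2$-norm of $Z$ on a neighbourhood of $\zeta_e$ of length $O(h)$. Therefore:
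\begin{equation}\label{eq:jumps}
\sum_ew(\zeta_e)^2\,\big|[H](\zeta_e)\big|\lesssim\mu\norm{wZ}.
\end{equation}

\step{Step 3: two evaluations of $\int w^2H$.}
For $j<p$, the product $Y^{(j)}Y^{(2p-j-1)}$ vanishes at $0$ and $1$. It is also continuous at $\zeta_e$: its first factor vanishes if $j<m_e$, and both factors are continuous otherwise. We may thus integrate by parts without jump terms, and \eqref{eq:Yj} gives:
$$\int_0^1w^2\,Y^{(j)}Y^{(2p-j)}=-\int_0^1w^2\,Y^{(j+1)}Y^{(2p-j-1)}+O(\tau h)\norm{wZ}^2 .$$
Hence each of the $2p+1$ terms of $H$ contributes $(1+O(\tau h))\norm{wZ}^2$ to $\int w^2H$. On the other hand, $H$ is piecewise constant. With $\Theta(x)=\int_x^1w^2$, we obtain:
\begin{equation}\label{eq:rellich}
\big(2p+1+O(\tau h)\big)\norm{wZ}^2=\int_0^1w^2H=\Theta(0)Z(0)^2+\sum_e\Theta(\zeta_e)\,[H](\zeta_e).
\end{equation}

For $\tau=0$, we have $\mu\sim\norm{Pr}$ and $\norm{Z}\lesssim h\norm{r}$. Then \eqref{eq:jumps} and \eqref{eq:rellich} give $|Z(0)|\lesssim\norm{Pr}+h\norm{r}$. The estimate \eqref{eq:trace} follows from \eqref{eq:Z0} and from the symmetry between the two ends.

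For $\tau\ge1$, we have $\Theta\le w^2/(2\tau)$. Hence $\norm{wZ}^2\lesssim\tau^{-1}(Z(0)^2+\mu\norm{wZ})$, and so
$$\norm{wZ}^2\lesssim\tau^{-1}\big((r,B_0)^2+\mu^2\big)\le\tau^{-1}\norm{r}_{\sM}^2 .$$
Finally, $r=Z'+A'$ on each element, so $h\norm{wr}\lesssim\norm{wZ}+h\mu$. This proves \eqref{eq:hardy}. \cqfd

Since $\dim S'=\dim S_0+1$, there is a non-zero $\chi\in S'$ orthogonal to $S_0$. It is the univariate checkerboard mode. It cannot concentrate at the ends of the interval.

\begin{corollary}\label{cor:chi}
There is $\varrho\in(0,1/2)$, depending only on $p$ and $\theta$, such that $\norm{\chi}_{0,(\varrho,1-\varrho)}\ge\frac12\norm{\chi}$.
\end{corollary}

\pf We take $\omega_0=h$ and $\omega_n=0$ in Lemma \ref{lem:hardy}. It gives $\tau h^2\norm{w\chi}^2\lesssim(\chi,B_0)^2\lesssim h^2\norm{\chi}^2$. Thus $\norm{\chi}_{0,(0,1/\tau)}^2\lesssim\tau^{-1}\norm{\chi}^2$, and the same holds at the other end. We choose $\varrho=1/\tau$ with $\tau$ large. \cqfd

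\subsection{Stability on one patch}

In each direction $j$ we choose end weights and a parameter $\tau_j$. For a multi-index $k$, the numbers $\omega_k$ and $w(\xi_k)$ are the products of their univariate counterparts. Hilbert seminorms on the factors of $\bS'$ define a seminorm on $\bS'$, through the Kronecker product of their Gram matrices. An inequality between seminorms on one factor remains true after taking the product with fixed seminorms on the other factors. We use this fact throughout.

For $q\in\bS'$, $T\subset\{1,\dots,d\}$ and $i\notin T$, we denote by:
\begin{itemize}
\item $\lambda_T(q)$ the seminorm built from $\sL$ in the directions of $T$ and $\sM$ in the others;
\item $\delta_{i,T}(q)$ the seminorm built from $\sD$ in the direction $i$, $\sL$ in the directions of $T$, and $\sM$ in the others.
\end{itemize}
We put $\delta_i=\delta_{i,\emptyset}$ and $\delta=\sum_i\delta_i$. The weak norm of the pressure is:
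$$\tn{q}_\omega=\sum_{T\ne\emptyset}h^{|T|-1}\lambda_T(q).$$
We write $\tn{q}$ when all the end weights and all the $\tau_j$ are zero. Then:
\begin{equation}\label{eq:weak}
\norm{\bP q}+h^{d-1}\norm{q}\lesssim\tn{q}\lesssim\norm{q}.
\end{equation}
If the $\tau_j$ are zero, \eqref{eq:trace} also gives:
\begin{equation}\label{eq:equiv}
\tn{q}_\omega\sim\tn{q}\qquad\text{when all the end weights are at most }h .
\end{equation}

\begin{lemma}\label{lem:cont}
For $q\in\bS'$ and any vector field $v$ on $\hO$ with $\norm{v}_{\mix}<\infty$, we have $|(\caD v,q)|\lesssim\norm{v}_{\mix}\tn{q}$.
\end{lemma}

\pf Any $f\in H^1(0,1)$ can be written as $f=(f-\caI f)+f(0)B_0+f(1)B_n+f_0$, with $f_0\in S_0$. By \eqref{eq:I} and \eqref{eq:trace}, the norm of $r\in S'$ in the dual of $H^1(0,1)$ is thus at most $C(\norm{Pr}+h\norm{r})$.

For $i\ge1$, consider the tensor product of $L^2$ in the direction $i$ and of $H^1$ in the other directions. The norm of $a_i\cdot\partial_iv$ in this space is at most $C\norm{v}_{\mix}$, and the same is true of $a_0\cdot v$. The norm of $q$ in the dual space is at most $C\sum_{T\ni i}h^{|T|-1}\lambda_T(q)$. \cqfd

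The forces exerted by $q$ on the control points, and their norm, are defined by:
$$f_k(q)=h^{1-d}\int_{\hO}q\sum_{i=0}^da_i\,\partial_iB_k\ \in\R^d,\qquad\norm{f(q)}_\omega^2=h^d\sum_k\omega_k\,w(\xi_k)^2\,|f_k(q)|^2 .$$
For $v=\sum c_kB_k$ with $c_k\in\R^d$, we then have $(\caD v,q)=h^{d-1}\sum c_k\cdot f_k(q)$.

\begin{lemma}\label{lem:force}
With constants independent of the end weights and of $\tau_j\in[0,1/h]$, we have:
\begin{align}
\norm{f(q)}_\omega&\lesssim\tn{q}_\omega,\label{eq:fup}\\
\delta(q)&\lesssim\norm{f(q)}_\omega+\sum_{i=1}^d\ \sum_{T\ne\emptyset,\ i\notin T}h^{|T|}\delta_{i,T}(q)+h\tn{q}_\omega .\label{eq:flow}
\end{align}
\end{lemma}

\pf For each $k$, we expand the coefficients around the point $\xi_k$:
$$a_i=\sum_Ta_{i,T},\qquad a_{i,T}(x)=\sum_{U\subset T}(-1)^{|T\setminus U|}\,a_i\big(x_U,(\xi_k)_{U^c}\big).$$
The function $a_{i,T}$ depends only on $x_T$, and it is $O(h^{|T|})$ on the support of $B_k$.

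The terms with $T=\emptyset$ and $i\ge1$ contribute $\sum_{i\ge1}a_i(\xi_k)\,h^{1-d}(q,\partial_iB_k)$ to $f_k(q)$. The norm of this sequence is equivalent to $\delta(q)$, because $(a_1,\dots,a_d)$ is bounded and has a bounded inverse.

In each of the other terms, we first integrate in the variables outside $T$. We then apply the Cauchy--Schwarz inequality on $D=\prod_{j\in T}\operatorname{supp}B_{k_j}$. For $i\ge1$ and $i\notin T$, this gives:
$$h^{1-d}\big|(q,a_{i,T}\,\partial_iB_k)\big|\lesssim h^{1-d+3|T|/2}\,\Big\|\int q\ \partial_i\prod_{j\notin T}B_{k_j}\ dx_{T^c}\Big\|_{0,D}.$$
The sets $D$ have bounded overlap, and $w\sim w(\xi_k)$ on the support of $B_k$. So the norm of this sequence is at most $Ch^{|T|}\delta_{i,T}(q)$. The same computation gives $Ch^{|T|}\lambda_T(q)$ when $i\in T$, and $Ch^{|T|+1}\lambda_T(q)$ when $i=0$. Both are at most $Ch\tn{q}_\omega$, since $\lambda_\emptyset\lesssim\lambda_{\{1\}}$. This proves \eqref{eq:flow}. It also proves \eqref{eq:fup}, since $\delta_{i,T}\lesssim\lambda_{T\cup\{i\}}$. \cqfd

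The middle term of \eqref{eq:flow} is in general of the same order as $\delta(q)$. We use the exponential weight to absorb it.

\begin{proposition}\label{prop:patch}
Suppose that $\omega_0\ge h$ in each of the directions $j=2,\dots,d$. For $q\in\bS'$, let $c\in\R$ be such that $\bP(q-c)$ has mean zero. Then:
\begin{equation}\label{eq:patch}
\tn{q-c}_\omega\lesssim\norm{f(q)}_\omega+\sup_{v\in\bS_0^d}\frac{(\caD v,q)}{\norm{v}_{1,\hO}}+h^{1/2}|c| .
\end{equation}
\end{proposition}

\pf By \eqref{eq:D}, we have $(\caD v,1)=0$ for $v\in\bS_0^d$. So $f_k(1)$ vanishes, except for $O(h^{1-d})$ boundary indices, for which it is bounded. Hence $\norm{f(1)}_\omega\lesssim h^{1/2}$, and we may assume that $c=0$. We denote the supremum in \eqref{eq:patch} by $\mathcal S$.

\step{Step 1: estimate of $\delta(q)$.}
In this step only, we take $\tau_1=0$ and $\tau_j=\tau\ge1$ for $j\ge2$. Let $T\ne\emptyset$ and $i\notin T$. If $1\notin T$, we apply \eqref{eq:hardy} in the directions of $T$ and get $h^{|T|}\delta_{i,T}\lesssim\tau^{-1/2}\delta_i$.

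If $1\in T$, then $i\ge2$, and we put $T'=T\setminus\{1\}$. We use \eqref{eq:LD} in the direction $1$. In the term which then contains $\sD$ twice, we bound $\sD$ by $\sL$ in the direction $i$. With \eqref{eq:hardy}, we get:
$$h^{|T|}\delta_{i,T}\lesssim h^{|T|}\delta_{1,T'\cup\{i\}}+h^{|T|}\delta_{i,T'}\lesssim\tau^{-1/2}\delta_1+h\,\delta_i .$$
We now fix $\tau$ large enough, and then $h_0$ small enough, to absorb the middle term of \eqref{eq:flow}. Once $\tau$ is fixed, the seminorms with and without the exponential weight are equivalent. Returning to $\tau_j=0$, we have:
\begin{equation}\label{eq:step1}
\delta(q)\lesssim\norm{f(q)}_\omega+h\tn{q}_\omega,
\end{equation}
and also:
\begin{equation}\label{eq:hardy0}
h\norm{r}\lesssim\norm{r}_{\sM}\qquad\text{in the directions }j\ge2 .
\end{equation}

\step{Step 2: reduction to $\bP q$.}
Let $T\ne\emptyset$ and $i=\min T$. By \eqref{eq:hardy0}, we have $h^{|T|-1}\lambda_T\lesssim\lambda_{\{i\}}$. We apply \eqref{eq:LD} to $\lambda_{\{i\}}$, first in the direction $i$, and then in each other direction $j$ in the form $\norm{r}_{\sM}\lesssim\norm{Pr}+\norm{r}_{\sD}$. Since $\norm{Pr}\lesssim\norm{r}_{\sM}$, the term containing $\sD$ is at each stage bounded by $C\delta(q)$. The term which remains at the end is $\norm{\bP q}$. Hence:
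\begin{equation}\label{eq:step2}
\tn{q}_\omega\lesssim\delta(q)+\norm{\bP q}.
\end{equation}

\step{Step 3: estimate of $\bP q$.}
We adapt the argument of Verf\"urth \cite{verfurth84}. Let $P_j$ denote $P$ acting in the variable $x_j$. We write $q=\sum_Tq_T$, where
$$q_T=\prod_{j\in T}(I-P_j)\prod_{j\notin T}P_j\,q,\qquad q_\emptyset=\bP q .$$
For $T\neq\emptyset$, we use \eqref{eq:Dsigma} in the direction $\min T$ and \eqref{eq:hardy0} in the other directions of $T$. For $\partial_iq_\emptyset$, we use \eqref{eq:Dsigma} in the direction $i$. For $h\le\sigma^2$, this gives:
\begin{equation}\label{eq:qT}
h\norm{\nabla q_\emptyset}+\sum_{T\ne\emptyset}h^{|T|-1}\norm{q_T}\lesssim\sigma\tn{q}_\omega+\sigma^{-1}\delta(q).
\end{equation}
As $q_\emptyset$ has mean zero, there is $z\in H^1_0(\hO)^d$ with $\div z=q_\emptyset$ and $\norm{z}_{1,\hO}\lesssim\norm{q_\emptyset}$. We define $v$ by $a_i\cdot v=z_i$, $i=1,\dots,d$, so that $\caD v=q_\emptyset$. Since $v\in H^1_0(\hO)^d$, the spline $v_0=\bP v$ satisfies $\norm{v-v_0}+h\norm{v_0}_{1,\hO}\lesssim h\norm{q_\emptyset}$. We have:
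$$\norm{q_\emptyset}^2=(\caD v_0,q)+(\caD(v-v_0),q_\emptyset)-\sum_{T\ne\emptyset}(\caD v_0,q_T).$$
The first term is at most $C\mathcal S\norm{q_\emptyset}$. After an integration by parts, the second is at most $Ch\norm{\nabla q_\emptyset}\norm{q_\emptyset}$. For the others, we note that $\partial_iv_0$ belongs to $S_0$ in each variable $x_j$ with $j\ne i$. Lemma \ref{lem:super}, applied to $a_i\cdot\partial_iv_0$ with the set $T\setminus\{i\}$, gives $|(\caD v_0,q_T)|\lesssim h^{|T|-1}\norm{q_T}\norm{q_\emptyset}$. By \eqref{eq:qT}, we conclude that
$$\norm{\bP q}\lesssim\mathcal S+\sigma\tn{q}_\omega+\sigma^{-1}\delta(q).$$
Together with \eqref{eq:step1} and \eqref{eq:step2}, this yields
$$\tn{q}_\omega\lesssim\mathcal S+\sigma^{-1}\norm{f(q)}_\omega+(\sigma+\sigma^{-1}h)\tn{q}_\omega .$$
We choose first $\sigma$ and then $h_0$ small enough. \cqfd

\subsection{The weak $\inf$--$\sup$ condition}

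\begin{theorem}\label{thm:infsup}
Under Assumptions 1--3, every $q\in Q^h$ satisfies:
\begin{equation}\label{eq:infsup}
\sum_{\ell=1}^N\tn{\hat q_\ell}\lesssim|q|_h,
\end{equation}
where $\hat q_\ell=q\circ F_\ell$. Moreover:
\begin{equation}\label{eq:beta}
\inf_{q\in Q^h}\ \sup_{v\in V^h}\frac{b(v,q)}{\norm{v}_{1,\Omega}\norm{q}_{0,\Omega}}\sim h^{d-1}.
\end{equation}
\end{theorem}

\pf We prove that $\tn{\hat q_\ell}\lesssim|q|_h$ by induction on $\ell$, assuming it for all $\ell'<\ell$. On the patch $\ell$ we take $\omega_0=h$ in the directions $j\ge2$, and all the other end weights equal to zero.

\step{Step 1: estimate of the forces.}
Let $k$ be an index with $\omega_k>0$. The B-spline $B_k$ is attached to the interior of the patch, or to an open face or edge contained in $\Sigma_\ell$. We have $\omega_k=h^\nu$, where $\nu$ is the codimension of that set. By Assumption 2, $B_k$ extends to a continuous function $\mathcal B_k$, which is a mapped B-spline $B_{k'}$ on each closed patch containing that set and is zero elsewhere. By Assumption 3, $\mathcal B_k$ vanishes on $\Gamma_D$ and on the patches $\ell'>\ell$.

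Let $\mathbf f_k$ be the sum of $f_k(\hat q_\ell)$ and of the corresponding forces $f_{k'}(\hat q_{\ell'})$ of the earlier patches. Dividing $\sum_{\omega_k>0}\mathbf f_k\mathcal B_k$ by the weight function, we obtain $v\in V^h$ with
$$b(v,q)=h^{d-1}\sum|\mathbf f_k|^2,\qquad\norm{v}_{1,\Omega}^2\lesssim h^{d-2}\sum|\mathbf f_k|^2 .$$
Thus $h^d\sum|\mathbf f_k|^2\lesssim|q|_h^2$. On the earlier patches we take all the end weights equal to $h$, so that $\omega_{k'}=h^\nu=\omega_k$. Then \eqref{eq:fup} and \eqref{eq:equiv} give:
$$\norm{f(\hat q_\ell)}_\omega\lesssim|q|_h+\sum_{\ell'<\ell}\tn{\hat q_{\ell'}}\lesssim|q|_h .$$
The supremum in \eqref{eq:patch} is also at most $C|q|_h$, by extension by zero. Proposition \ref{prop:patch} yields:
\begin{equation}\label{eq:modc}
\tn{\hat q_\ell-c}\lesssim|q|_h+h^{1/2}|c| .
\end{equation}

\step{Step 2: estimate of the constant $c$.}
The face $x_d=0$ of the patch is free, or it is shared with an earlier patch. On this face, let $\beta=\prod_{j<d}x_j(1-x_j)$, and let $z_0$ be obtained by applying $\caI$ to $\beta a_d$ in each variable. We put $\hat z=(1-x_d)z_0$. We extend $z_0$ linearly in the same way into the neighbouring patch, if there is one, and we put $z=0$ elsewhere. Then $z\in V^h$ and $\norm{z}_{\mix,\Omega}\lesssim1$. On the patch $\ell$, we have:
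$$-(\caD\hat z,1)=\int_{x_d=0}a_d\cdot z_0=\int_{x_d=0}\beta|a_d|^2+O(h)\gtrsim1 .$$
By Lemma \ref{lem:cont}, \eqref{eq:modc} and the induction hypothesis,
$$|c|\lesssim|b(z,q)|+\tn{\hat q_\ell-c}+\sum_{\ell'<\ell}\tn{\hat q_{\ell'}}\lesssim|q|_h+h^{1/2}|c| .$$
Hence $|c|\lesssim|q|_h$. This completes the induction and proves \eqref{eq:infsup}.

\step{Step 3: proof of \eqref{eq:beta}.}
The lower bound follows from \eqref{eq:weak} and \eqref{eq:infsup}. For the upper bound, we fix $\phi\in C_c^\infty(0,1)$ equal to $1$ on $(\varrho,1-\varrho)$, and we put $r=\Pi(\phi\chi)$. Lemma \ref{lem:super} gives $\norm{r-\phi\chi}\lesssim h\norm{\chi}$, so $\norm{r}\sim\norm{\chi}$ by Corollary \ref{cor:chi}. For $g\in S$, let $g_0\in S_0$ be obtained by removing the two end B-splines. Then $(\phi\chi,g)=(\chi,(I-P)(\phi g_0))=O(h)\norm{\chi}\norm{g}$. So the $L^2$-projection of $r$ onto $S$ has norm $O(h)\norm{r}$.

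Let $\hat q$ be a tensor product of such functions on one patch, and let $q=0$ elsewhere. For $v\in V^h$ and $i\ge1$, we split $\hat q$ and $a_i\cdot\partial_i\hat v$ according to $S\oplus S^\perp$ in the $d-1$ directions $j\ne i$. Consider the components which lie in $S^\perp$ exactly in the directions of a set $T$. That of $\hat q$ has norm $O(h^{d-1-|T|})\norm{\hat q}$. By Lemma \ref{lem:super}, that of $a_i\cdot\partial_i\hat v$ has norm $O(h^{|T|})\norm{v}_{1,\Omega}$. The term $a_0\cdot\hat v$ is treated in the same way. Hence $|q|_h\lesssim h^{d-1}\norm{q}_{0,\Omega}$. \cqfd

\section{\textit{A priori} error estimates}\label{sec:error}

In this section Assumptions 1--3 hold. By \eqref{eq:beta} and the coercivity of $a$, problem \eqref{eq:disc} has a unique solution for every $t\in[0,1]$. We measure the error by:
$$\caE=\norm{u-u^h}_{1,\Omega}+\sum_\ell\norm{\bP(\hat\pi-\hat\pi^h)}+h^{d-1}\norm{\pi-\pi^h}_{0,\Omega}.$$
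The middle term measures the error in the local averages of the pressure against the interior B-splines of degree $p$.

\begin{lemma}\label{lem:abstract}
Let $v^h\in V^h$ and $\vartheta\ge0$ be such that
\begin{equation}\label{eq:consist}
|b(u-v^h,q)|\le\vartheta\,\big(|q|_h+t^{1/2}\norm{q}_{0,\Omega}\big),\qquad\forall q\in Q^h .
\end{equation}
Then $\caE\lesssim\vartheta+\norm{u-v^h}_{1,\Omega}+\inf_{q\in Q^h}\norm{\pi-q}_{0,\Omega}$.
\end{lemma}

\pf Let $\pi_I$ be the $L^2(\Omega)$-projection of $\pi$ onto $Q^h$. We put $e=u^h-v^h$, $q=\pi^h-\pi_I$ and $\gamma=\norm{u-v^h}_{1,\Omega}+\norm{\pi-\pi_I}_{0,\Omega}$. From \eqref{eq:cont} and \eqref{eq:disc}, we have for all $v\in V^h$:
$$a(e,v)+b(v,q)=a(u-v^h,v)+b(v,\pi-\pi_I),\qquad b(e,q)=t\norm{q}_{0,\Omega}^2+b(u-v^h,q).$$
The first equation gives $|q|_h\lesssim\norm{e}_{1,\Omega}+\gamma$. Taking $v=e$ and using the second equation, we get:
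$$\norm{e}_{1,\Omega}^2+t\norm{q}_{0,\Omega}^2\lesssim\gamma\norm{e}_{1,\Omega}+\vartheta\big(\norm{e}_{1,\Omega}+\gamma+t^{1/2}\norm{q}_{0,\Omega}\big).$$
Hence $\norm{e}_{1,\Omega}+|q|_h\lesssim\gamma+\vartheta$. We conclude with \eqref{eq:infsup}, \eqref{eq:weak} and the triangle inequality. \cqfd

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(u,\pi)$ and $(u^h,\pi^h)$ be the solutions of \eqref{eq:cont} and \eqref{eq:disc}. For $h\le h_0$, and uniformly in $t\in[0,1]$, we have:
\begin{equation}\label{eq:cea}
\caE\lesssim\inf_{v^h\in V^h}\norm{u-v^h}_{\mix,\Omega}+\inf_{q\in Q^h}\norm{\pi-q}_{0,\Omega}.
\end{equation}
In particular, if $u$ is in $H^{p+d}$ and $\pi$ is in $H^p$ on each patch, then:
\begin{equation}\label{eq:rate}
\caE\lesssim h^p\sum_{\ell=1}^N\big(\norm{u}_{p+d,\Omega_\ell}+\norm{\pi}_{p,\Omega_\ell}\big).
\end{equation}
\end{theorem}

\pf By Lemma \ref{lem:cont} and Theorem \ref{thm:infsup}, \eqref{eq:consist} holds with $\vartheta=C\norm{u-v^h}_{\mix,\Omega}$. This proves \eqref{eq:cea}.

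For \eqref{eq:rate}, we take $\hat v^h=\caI_1\cdots\caI_d\,\hat u$ on each patch, where $\caI_j$ acts in the variable $x_j$. The operator $\caI$ interpolates at both ends and does not depend on the orientation of the interval. So the trace of $\hat v^h$ on a face is obtained from that of $\hat u$ by a scalar linear operator, which is the same on both sides of the face. Hence $v^h\in V^h$. We write:
$$\hat u-\hat v^h=\sum_{j=1}^d\caI_1\cdots\caI_{j-1}(I-\caI_j)\hat u .$$
We use \eqref{eq:I} in the direction $j$ and the $H^1$-stability of $\caI$ in the other directions. This gives:
$$\norm{\hat u-\hat v^h}_{\mix}\lesssim h^p\sum_{j=1}^d\ \sum_{\alpha\in\{0,1\}^d,\ \alpha_j=0}\norm{\partial_j^{p+1}\partial^\alpha\hat u}\lesssim h^p\norm{u}_{p+d,\Omega_\ell}.$$
Indeed, for smooth $u$, Assumption 1 gives $\partial^\alpha\hat u$ the continuity in $x_j$ required in \eqref{eq:I}, and the general case follows by density. The best approximation of $\pi$ is of order $h^p$ by \cite{bazilevs06}. \cqfd

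Estimate \eqref{eq:rate} uses $d-1$ more derivatives of $u$ than the best approximation in $H^1$ does. On a single patch which is one order smoother than the splines, they are not needed.

\begin{theorem}\label{thm:sharp}
Suppose that $N=1$ and that every constrained face is clamped. Suppose that the mesh refines a fixed initial mesh on whose closed cells $F$ and $W$ are smooth, and that $F$ and $W$ are $C^{p-m+1}$ across each knot plane of multiplicity $m$. Then, for $0\le s\le p$ and $h\le h_0$, and uniformly in $t\in[0,1]$:
\begin{equation}\label{eq:sharp}
\caE\lesssim h^s\big(\norm{u}_{1+s,\Omega}+\norm{\pi}_{s,\Omega}\big).
\end{equation}
Here the constant may also depend on $s$, $F$, $W$ and the initial mesh.
\end{theorem}

The smoothness hypothesis always holds on a rational B\'ezier patch. It holds on any $C^1$ NURBS patch once each interior knot of the initial mesh has been repeated one more time.

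\medskip
\pf Let $\caU_j$ be the subspace of $S$ whose elements vanish at the clamped ends of the direction $j$. Let $N_j$ be the $L^2$-projection onto $\caU_j^\perp$, and let $N_T=\prod_{j\in T}N_j$. For $q\in Q^h$, we now put $q_T=N_T\prod_{j\notin T}(I-N_j)\,\hat q$.

\step{Step 1: stability.}
We take the end weights equal to $1$ at the free ends and to $0$ at the clamped ends. Every $B_k$ with $\omega_k>0$ is then an admissible test function, so $\norm{f(\hat q)}_\omega\lesssim|q|_h$. The constant of Proposition \ref{prop:patch} satisfies $|c|\lesssim\norm{\bP\hat q}\lesssim|q|_h$, by Theorem \ref{thm:infsup}. Thus $\tn{\hat q}_\omega\lesssim|q|_h$. Since $\norm{q_T}\lesssim\lambda_T(\hat q)$, we obtain:
\begin{equation}\label{eq:s1}
\norm{q_\emptyset}+\sum_{T\ne\emptyset}h^{|T|-1}\norm{q_T}\lesssim|q|_h .
\end{equation}

\step{Step 2: choice of $v^h$.}
We compute the B-spline coefficients of $\hat v^h$ from $\hat u$ with tensor products of the dual functions. As in \cite{sz90}, when $B_k$ does not vanish on some clamped face, we compute its coefficient from the trace of $\hat u$ on that face. This defines a local, $H^1$-stable projection of $H^1(\hO)$ onto $\bS$, and $v^h\in V^h$. Denoting by $\norm{\cdot}_{l,h}$ the elementwise $H^l$-norm, we have:
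\begin{equation}\label{eq:s2}
\norm{\hat u-\hat v^h}_{1,\hO}+h^p\norm{\hat v^h}_{p+1,h}\lesssim h^s\norm{u}_{1+s,\Omega}.
\end{equation}
For $s=0$ this follows from stability and an inverse inequality. For $s=p$ it follows from the Bramble--Hilbert lemma for splines \cite{bazilevs06}. Neither case uses the boundary conditions, so the other values of $s$ follow by interpolation.

\step{Step 3: estimate of $N_T\caD\hat v^h$ for $|T|\ge2$.}
Let $0\le i\le d$, $U=T\setminus\{i\}$ and $y=a_i\cdot\partial_i\hat v^h$. By hypothesis, $a_i$ is $C^{p-m}$ across each knot plane of multiplicity $m$. So, in each variable $x_j$ with $j\in U$, the function $y$ has the continuity of $S$, and it vanishes at the clamped ends. We apply \eqref{eq:I} in these directions. In Leibniz' formula, at most $p$ derivatives in each of them fall on $\partial_i\hat v^h$. With an inverse inequality and \eqref{eq:s2}, we get:
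$$\norm{N_Uy}\lesssim h^{(p+1)|U|}\Big\|\Big(\prod_{j\in U}\partial_j^{p+1}\Big)y\Big\|\lesssim h^{(p+1)|U|}\norm{\hat v^h}_{p|U|+1,h}\lesssim h^{s+|U|}\norm{u}_{1+s,\Omega}.$$
Since $|U|\ge|T|-1$, it follows that:
\begin{equation}\label{eq:s3}
\norm{N_T\caD\hat v^h}\lesssim h^{s+|T|-1}\norm{u}_{1+s,\Omega}.
\end{equation}

\step{Step 4: estimate of $N_T\caD\hat u$ for $|T|\ge2$.}
We put $g=\caD\hat u$. By \eqref{eq:cont}, we have $g=tJ\hat\pi$. In the variable $x_j$, let $I_j=\sum_{k=0}^n(\cdot,\psi_k)B_k$, and let $C_j$ be the part of this sum which corresponds to the clamped ends. Then $N_j=N_j(I-I_j+C_j)$. Since $J$ has the continuity of $S$, we have $\norm{(I-I_j)(J\hat\pi)}\lesssim h^s\norm{\pi}_{s,\Omega}$ for $s=0$ and $s=p$, and hence for all $s$ in between. For two different directions $j,l\in T$, we deduce:
$$\norm{N_Tg}\lesssim th^s\norm{\pi}_{s,\Omega}+\norm{C_jC_lg}.$$
The last term is located where two clamped faces meet. We show in Appendix 1 that:
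\begin{equation}\label{eq:edge}
\norm{C_jC_lg}^2\lesssim t\,h^{2s}\norm{\pi}_{s,\Omega}\norm{u}_{1+s,\Omega}.
\end{equation}
Thus $\norm{N_Tg}\lesssim t^{1/2}h^s(\norm{u}_{1+s,\Omega}+\norm{\pi}_{s,\Omega})$.

\step{Step 5: conclusion.}
We have:
$$b(u-v^h,q)=\sum_{|T|\le1}\big(\caD(\hat u-\hat v^h),q_T\big)-\sum_{|T|\ge2}(N_T\caD\hat v^h,q_T)+\sum_{|T|\ge2}(N_Tg,q_T).$$
By \eqref{eq:s1}--\eqref{eq:s3}, the first two sums are bounded by $Ch^s\norm{u}_{1+s,\Omega}|q|_h$. For the third we use Step 4 and $\norm{q_T}\lesssim\norm{q}_{0,\Omega}$. So \eqref{eq:consist} holds with $\vartheta=Ch^s(\norm{u}_{1+s,\Omega}+\norm{\pi}_{s,\Omega})$. As the best approximation of $\pi$ is of order $h^s$, Lemma \ref{lem:abstract} ends the proof. \cqfd

\section{Study of a clamped patch}\label{sec:clamped}

On a single patch whose faces are clamped or free, Assumption 3 fails exactly when two pairs of opposite faces are clamped. We show that Theorem \ref{thm:main}, whose constant depends on the geometry only through $M_0$, is then false. The mechanism is that of the impure checkerboard modes observed for the $Q_1$--$P_0$ element in \cite{sani81}: a perturbation of the mesh turns a spurious pressure into a spurious constraint.

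Let $\Omega=\hO$, with the four faces $x_1\in\{0,1\}$ and $x_2\in\{0,1\}$ clamped. If $d=3$, each of the two other faces is clamped or free. We take $p\ge2$, $W=1$, and simple uniform knots with $h=1/E$. The displacement $u^h$ is well defined also for $t=0$, although $\pi^h$ need not be unique.

\begin{theorem}\label{thm:counter}
There are a divergence-free field $u\in C_c^\infty(\Omega)^d$ and splines $\alpha_h\in S_0$, bounded uniformly in $h$, with the following property. Take $\caL=a(u,\cdot)$, so that $(u,0)$ solves \eqref{eq:cont} for every $t$. Choose any $0<\eta_h\le h^{2p+1}$ and $0\le t_h\le h\eta_h^2$, and parametrise $\Omega$ by
$$F_h(x)=x+\eta_h\,\alpha_h(x_1)\,\alpha_h(x_2)\,e_2 ,$$
where $e_2$ is the second coordinate vector. Then Assumption 1 holds with a fixed $M_0$, but the solutions of \eqref{eq:disc} with $t=t_h$ satisfy:
$$\liminf_{h\to0}\ \norm{u-u^h}_{0,\Omega}>0 .$$
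\end{theorem}

\pf Let $b_k$, $k\in\mathbb Z$, be the B-splines of degree $p$ with knots $h\mathbb Z$, and let $\bar\xi_k$ be their centres. We define:
$$X=\sum_k(-1)^kb_k,\qquad X_0=hX',\qquad X_1=\sum_k(-1)^k\,\frac{\bar\xi_k-x}{h}\,b_k .$$
These are fixed functions of $x/h$, and they change sign under a shift by $h$. The recurrence and differentiation formulas for B-splines show that $p\,b_k-(x-\bar\xi_k)b_k'$ is $(p+1)/2$ times the sum of two consecutive B-splines of degree $p-1$. The alternating sum over $k$ of these expressions vanishes, whence $hX_1'=-(p+1)X$. Denoting by $\langle\cdot\rangle$ the mean over a period, we obtain:
$$\langle X_0X\rangle=0,\qquad c_0:=\langle X_0^2\rangle>0,\qquad c_1:=\langle X_0X_1\rangle=(p+1)\langle X^2\rangle>0 .$$

\step{Step 1: the checkerboard mode.}
We normalise $\norm{\chi}=1$ and expand $\chi$ in the B-splines of degree $p-1$ with knots $h\mathbb Z$. The coefficients are $O(h^{-1/2})$. The conditions $(\chi,b_k)=0$, for the $b_k$ supported in $[0,1]$, form a linear recurrence for them. Its characteristic polynomial has as coefficients the values of the B-spline of degree $2p$ at its knots. This is the Euler--Frobenius polynomial of degree $2p-1$. Its zeros are simple and negative, and $-1$ is one of them \cite{schoenberg73}.

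We read off the amplitudes of the decaying modes from the first $2p-1$ coefficients, and those of the growing modes from the last $2p-1$. This gives a number $c$ and a fixed $\gamma>0$ with
$$|\chi(x)-cX_0(x)|\lesssim h^{-1/2}e^{-\gamma\min(x,1-x)/h}.$$
By Corollary \ref{cor:chi}, we have $|c|\sim1$. After a rescaling, $\norm{\chi}\lesssim1$ and $\chi-X_0$ is exponentially small on compact subsets of $(0,1)$.

\step{Step 2: the perturbation.}
We fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\phi\ne0$, and we put $\alpha=\alpha_h=\sum_k(-1)^k\phi(\bar\xi_k)b_k$. For small $h$ it belongs to $S_0$. All the elementwise derivatives of $F_h-\mathrm{id}$ are $O(\eta_hh^{-2p})=O(h)$. So $F_h$ maps $\hO$ onto itself and satisfies Assumption 1. By Taylor's formula,
$$\alpha=\phi X+h\phi'X_1+O(h^2),\qquad h\alpha'=\phi X_0+O(h).$$
Let $y$ be a bounded $h$-periodic function with mean zero, and let $B$ be a B-spline of degree $p$ or $p-1$ with knots $h\mathbb Z$ and centre $\bar\xi$. Since $p\ge2$, the translates of $B$ reproduce affine functions from their values at the centres. Hence $\int yB=\int(x-\bar\xi)yB=0$. For fixed $\varphi\in C_c^\infty(0,1)$, it follows that $(\varphi y,B)=O(h^3)$, and so $(\varphi y,r)=O(h^2)\norm{r}$ for $r$ in $S$ or in $S'$. For such $r$, we deduce:
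\begin{equation}\label{eq:moments}
h^{-1}(\chi\alpha,r)=c_1(\phi',r)+O(h)\norm{r},\qquad h(\chi\alpha',r)=c_0(\phi,r)+O(h)\norm{r}.
\end{equation}

\step{Step 3: the spurious constraint.}
Let $A=\alpha(x_1)\alpha(x_2)$, $\Phi=\phi(x_1)\phi(x_2)$ and $\hat q=\chi(x_1)\chi(x_2)$. Terms with the index $3$ are omitted if $d=2$. For the map $F_h$, we have:
$$\caD\hat v=\div\hat v+\eta_h\big(\partial_2A\,(\partial_1\hat v_1+\partial_3\hat v_3)-\partial_1A\,\partial_2\hat v_1\big).$$
For $v\in V^h$, each term of $\div\hat v$ belongs to $S_0$ in the variable $x_1$ or in the variable $x_2$. So $(\div\hat v,\hat q)=0$. Using \eqref{eq:moments} in the first two directions, we obtain:
$$\eta_h^{-1}b(v,q)=c_0c_1\Lambda(\hat v)+O(h)\norm{\hat v}_{1,\hO},\qquad\Lambda(z):=(\partial_1\Phi,\partial_1z_1+\partial_3z_3)-(\partial_2\Phi,\partial_2z_1).$$
Testing \eqref{eq:disc} with $(u^h,\pi^h)$ gives $\norm{u^h}_{1,\Omega}+t_h^{1/2}\norm{\pi^h}_{0,\Omega}\le C$. Thus $|b(u^h,q)|=t_h|\int_\Omega\pi^hq|\le Ch^{1/2}\eta_h$, and $\Lambda(\hat u^h)\to0$.

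Let $\Psi=\partial_2(\partial_1^2-\partial_2^2)\Phi$. This function is not zero, as one sees from its Fourier transform. We put $\psi=\Psi$ if $d=2$ and $\psi=\phi(x_3)\Psi$ if $d=3$, and we choose $u_1=\partial_2\psi$, $u_2=-\partial_1\psi$, $u_3=0$. Then $\div u=0$ and $\Lambda(u)=(\Psi,\psi)>0$.

Suppose that $u^h\to u$ in $L^2$ along a subsequence. Then $\hat u^h\to u$ in $L^2$, and weakly in $H^1$. This gives $\Lambda(u)=0$, which is a contradiction. \cqfd

\section*{Conclusions}

We have proved that the isogeometric $\bar B$ method is free of volumetric locking for every degree and smoothness, although its $\inf$--$\sup$ constant decays like $h^{d-1}$. The displacement and the local averages of the pressure converge with the optimal order, up to and including the incompressible limit. The traction boundary plays an essential role: on a single patch with clamped and free faces, and for $p\ge2$, estimate \eqref{eq:rate} holds uniformly over the admissible parametrisations and knots if and only if at most one pair of opposite faces is clamped.

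The counterexample uses control points which depend on $h$. It does not decide what happens under the refinement of one fixed, fully clamped patch. We have also not treated three-dimensional multi-patch layouts which violate Assumption 3, or the dependence of the constants on $p$.

\section*{Appendix 1.}

We prove \eqref{eq:edge}. After relabelling, it is enough to treat two clamped faces $x_1=0$ and $x_2=0$. Their contribution to $C_1C_2g$ is $\ell(g)B_0(x_1)B_0(x_2)$, where
$$\ell(g)=\int g\,\psi_0(x_1)\,\psi_0(x_2)\,dx_1\,dx_2 .$$
If $d=3$, this is a function of $x_3$. In the $(x_1,x_2)$-plane, let $K$ be the element at the origin and let $K_0\supset K$ be the cell of the initial mesh at the origin. We have $|\ell(g)|\lesssim h^{-1}\norm{g}_{0,K}$. Moreover, $\ell(g)=g(0)$ when $g$ is a polynomial of degree at most $p$.

The function $g=\caD\hat u$ is a linear combination of the components of $y=(\hat u,\nabla\hat u)$, with coefficients which are smooth on the cells of the initial mesh. If $s\ge1$, each component of $y$ vanishes on at least one of the two faces. We claim that, for almost every $x_3$:
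\begin{equation}\label{eq:corner}
|\ell(g)|^2\lesssim h^{2s-2}\,\norm{g}_{s,K_0}\norm{y}_{s,K_0}.
\end{equation}
Since $\norm{g}_{s,K_0}\lesssim\norm{y}_{s,K_0}$, for $s\ne1$ it suffices to show that $|\ell(g)|\lesssim h^{s-1}\norm{g}_{s,K_0}$.
\begin{itemize}
\item If $s<1$, H\"older's inequality and the embedding $H^s(K_0)\subset L^{2/(1-s)}(K_0)$ give $\norm{g}_{0,K}\lesssim h^s\norm{g}_{s,K_0}$.
\item If $s>1$, then $y$ is continuous on $\overline K_0$ and vanishes at the origin, so $g(0)=0$. The Bramble--Hilbert lemma \cite{ds80} gives $|\ell(g)|=|\ell(g)-g(0)|\lesssim h^{s-1}\norm{g}_{s,K_0}$.
\item If $s=1$, Hardy's inequality in $x_1$ or in $x_2$, applied to each component of $y$, gives $\norm{g/|x|}_{0,K_0}\lesssim\norm{y}_{1,K_0}$, where $|x|^2=x_1^2+x_2^2$. Let $\bar g(\rho)$ be the mean of $g$ on the quarter circle of radius $\rho$. By scaling and Poincar\'e's inequality, $|\ell(g)-\bar g(\theta h)|\lesssim\norm{g}_{1,K_0}$. Since $\int_0^{\theta h}\bar g^2\,d\rho/\rho$ is finite, $\bar g$ tends to zero along a sequence $\rho\to0$. Therefore:
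$$\bar g(\theta h)^2\le2\int_0^{\theta h}|\bar g\,\bar g'|\,d\rho\lesssim\norm{g/|x|}_{0,K_0}\norm{g}_{1,K_0}\lesssim\norm{y}_{1,K_0}\norm{g}_{1,K_0}.$$
\end{itemize}
This proves \eqref{eq:corner}. We multiply it by $\norm{B_0\otimes B_0}^2\sim h^2$ and, if $d=3$, integrate in $x_3$. On a box, the integral of the squared $H^s$-norms of the slices is bounded by a constant times the squared $H^s$-norm. On each cell of the initial mesh, the $H^s$-norms of $g=tJ\hat\pi$ and of $y$ are bounded by $Ct\norm{\pi}_{s,\Omega}$ and $C\norm{u}_{1+s,\Omega}$. The Cauchy--Schwarz inequality now gives \eqref{eq:edge}. \cqfd

\end{document}
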